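# On the Gaussian Z-Interference Channel: Secrecy Capacity Region and Capacity to within 0.01 Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Converse proofs for the Gaussian Z-Interference Channel (Z-IC) depend on a non-concave entropy functional for which Gaussian inputs of constant power are known to be suboptimal. This work asks whether Gaussian inputs become optimal once power control is allowed. They are shown to be optimal in every dimension, for all weights, noise variances and powers. Two capacity results follow. First, when the interfering message must be kept secret from the interfered receiver, and the interfered user has a deterministic encoder, the capacity region is determined for all channel parameters. Second, without a secrecy constraint, Gaussian superposition coding with power control is shown to be within $0.0073$ bits per user of capacity. The exact region in this second case remains open. The main tool is a chain of relative entropy projections that turns the extremal problem into a scalar inequality.

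## I. Introduction

A converse for a Gaussian network typically ends by showing that Gaussian inputs maximize some combination of entropies. For the Z-IC, where only one of the two receivers is interfered, this step has been missing. The relevant combination is

$$\Phi_\omega:=\omega\,h(X_1+X_2+Z_2)-(1+\omega)\,h(X_1+Z_2)+h(X_1+Z_1),\qquad \omega\ge0, \tag{1}$$

where $X_1,X_2$ are independent inputs in $\mathbb R^n$ and $Z_1,Z_2$ are white Gaussian noises, with $Z_2$ the stronger one.

The capacity region of the Z-IC with weak interference has been open since [1]. Its corner points are known [1], [3], [4], and the Han–Kobayashi scheme [2] is optimal to within $1/2$ bit [5]. The outer bound was improved in [8]. In [6] Costa introduced a power control strategy, the *noiseberg* scheme, which was shown in [7] to exhaust the Gaussian Han–Kobayashi region.

In [9] it was conjectured that Gaussian inputs maximize (1) under a covariance constraint on $X_2$ and a quadratic penalty on $X_1$. This was proved for large $\omega$ in [10], but Liu [12] showed that it is false in general; see also [13]. Liu also showed that the Gaussian inputs selected by power control are locally stable, and left their global optimality open. Local stability cannot be taken for granted: for the two-sided channel, Gaussian inputs are suboptimal even with power control [14].

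The functional (1) also governs the Z-IC in which the interfering message is confidential. Bustin, Vaezi, Schaefer and Poor [15] studied this channel and showed that the region shrinks if the interfered user is restricted to a deterministic encoder. They gave a Sato-type outer bound for that case, but did not determine the region.

Section II describes the channel models. The contributions of the remaining sections are as follows.

1. In Section III, Proposition 4 bounds the divergence from a density to the class of semi-log-convex densities in terms of Fisher information. The bound is dimension-free, and it can be tight at two different Gaussian laws at once.
2. In Section IV, Theorem 5 shows that Gaussian inputs maximize (1) under arbitrary power penalties on both inputs. This is the power control form of the conjecture in [9].
3. In Section V, Theorem 7 gives the secrecy capacity region for the deterministic encoder problem of [15], for all parameters.
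4. Also in Section V, Theorem 8 reduces the gap to capacity for the ordinary Z-IC from $1/2$ bit to $0.0073$ bits.

Section VI concludes the paper. Two technical proofs are deferred to the Appendices.

## II. Channel Model

### A. Notation

- Logarithms are natural, and rates are in nats unless stated otherwise.
- $|\cdot|$ is the Euclidean norm. For random vectors, $\langle A,B\rangle:=\mathbb E[A\cdot B]$ and $\|A\|^2:=\langle A,A\rangle$.
- $\mathbb E_p$ is expectation under the density $p$, and $D(\cdot\|\cdot)$ is relative entropy.
- $d(z):=z-1-\log z$ for $0<z<1$, and $d(z):=0$ for $z\ge1$.
- For $\varphi>0$ and $\xi\in\mathbb R$, let $\Psi_\varphi(\xi):=\int_\varphi^\infty[\xi/x-1]^+dx$. For $\xi>\varphi$ this equals $\xi\log(\xi/\varphi)-\xi+\varphi=\xi\,d(\varphi/\xi)$.
- Whenever a weight $\omega$ is given, $\gamma:=\sqrt{1+\omega}$.

### B. The Gaussian Z-IC

After rescaling, every Z-IC with weak interference has the form

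$$Y_1=X_1+Z_1,\qquad Y_2=X_1+X_2+Z_2,\qquad Z_i\sim\mathcal N(0,N_i),\quad 0<N_1<N_2. \tag{2}$$

User $i$ sends an independent uniform message $M_i$ to receiver $i$. Its codewords have energy at most $nP_i$, where $P_i>0$. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing average error probability.

### C. The Gaussian Z-IC with a Confidential Message

Here encoder 1 may be stochastic, encoder 2 is deterministic, and we further require $I(M_1;Y_2^n)/n\to0$. The capacity region is denoted by $\mathcal C_{\rm sec}$.

### D. The Gaussian Value

For scalar Gaussian inputs with variances $k$ and $\ell$, the quantity $2\Phi_\omega$ equals

$$f_\omega(k,\ell):=\omega\log\Big(1+\frac{\ell}{k+N_2}\Big)-\log\frac{k+N_2}{k+N_1}.$$

With power control, Gaussian inputs attain

$$F_\omega:=\sup\big\{\mathbb E f_\omega(k,\ell):\ k,\ell\ge0\ \text{random},\ \mathbb Ek\le P_1,\ \mathbb E\ell\le P_2\big\}.$$

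## III. Convex Projections: Main Tool

Let $X_1\in\mathbb R^n$ be bounded, and let $p_t$ be the density of $X_1+\mathcal N(0,tI)$. In this section $t>0$ is fixed. We write $p=p_t$, $V\sim p$ and $s:=-\nabla\log p(V)$. Note that $\log p(v)+|v|^2/(2t)$ is convex and Lipschitz.

For $\varphi>0$ define

$$r_t(\varphi):=\inf\big\{2D(p_t\|Q):\ Q\ \text{a density},\ \log Q(v)+\varphi|v|^2/2\ \text{convex}\big\}.$$

For every $X_2$ independent of $V$,

$$2\big[h(V+X_2)-h(V)\big]\le r_t(\varphi)+\varphi\|X_2\|^2. \tag{3}$$

To see this, center $X_2$, bound $h(V+X_2)$ by $-\mathbb E\log Q(V+X_2)$, and apply Jensen's inequality to the convex part of $\log Q$.

We shall use three elementary properties of $r_t$.

- We have $r_t(\varphi)\le n\,d(\varphi t)$. Take $Q=p_{1/\varphi}$ if $\varphi t<1$, and $Q=p_t$ otherwise.
- It is non-increasing in $t$, because the class of densities $Q$ is closed under convolution.
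- It is convex in $\varphi$, as is seen by taking normalized geometric means of densities.

The first lemma is an entropic analogue of the projections in convex order studied in [18]. The fact that a martingale moves within the faces of a convex function is familiar from martingale transport [19].

**Lemma 1.** *Let $0<\varphi<1/t$ and $W(v)=\varphi|v|^2/2+W_1(v)$, where $W_1$ is convex and Lipschitz. Among the densities $Q=e^{\psi-W}$ with $\psi$ convex, there is one that minimizes $D(p\|Q)$. Its potential $\psi$ is Lipschitz, and*

$$(\mathbb E_Q-\mathbb E_p)\zeta\ge0\ \text{ for all convex Lipschitz }\zeta,\qquad(\mathbb E_Q-\mathbb E_p)\psi=0. \tag{4}$$

*Moreover, there is $\hat V\sim Q$ with $\mathbb E[\hat V|V]=V$ and $\nabla\psi(\hat V)=\nabla\psi(V)$ almost surely.*

*Proof of Lemma 1.* Take a minimizing sequence $\psi_i$ with $\int e^{\psi_i-W}=1$. Jensen's inequality on unit balls gives $\psi_i(v)\le\text{const}\cdot(1+|v|^2)$. Since $\mathbb E_p\psi_i$ is bounded below, a subsequence converges locally uniformly. By Fatou's lemma its limit $\psi$ is a minimizer.

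Let $\psi_R\le\psi$ be the supremum of the supporting affine functions of $\psi$ at the points $|v|\le R$, and put $f=\psi-\psi_R\ge0$. The function $\psi-\epsilon f$ is convex for $\epsilon\in[0,1]$, so optimality gives $\mathbb E_Qf\le\mathbb E_pf$. Now $f$ vanishes on $|v|\le R$, and $Q/p\to\infty$ at infinity because $\varphi<1/t$. Hence $f=0$ for large $R$, and $\psi$ is Lipschitz.

The variations $\psi+\epsilon\zeta$ and $(1\pm\epsilon)\psi$ give (4). By Strassen's theorem [17], the first part of (4) yields $\hat V\sim Q$ with $\mathbb E[\hat V|V]=V$. The non-negative variable $\psi(\hat V)-\psi(V)-\nabla\psi(V)\cdot(\hat V-V)$ then has mean zero. Thus $\nabla\psi(V)$ is a subgradient at $\hat V$, which is almost surely a point of differentiability. ∎

In the setting of Lemma 1, put

$$U:=\nabla\psi(V),\qquad M:=\mathbb E[V|U]=\mathbb E[\hat V|U],\qquad\sigma:=-\nabla\log Q(\hat V)=\nabla W(\hat V)-U.$$

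**Lemma 2.** *We have $\langle\sigma-s,U\rangle\ge0$ and $\langle\sigma,M\rangle\ge\langle s,M\rangle\ge0$.*

*Proof of Lemma 2.* See Appendix A. ∎

Let $G$ be the Gram matrix of $s-\mathbb E[s|U]$ and $V-M$, and let $L$ be the increase in power:

$$J:=\|s-\mathbb E[s|U]\|^2,\quad C:=\langle s,V-M\rangle,\quad T:=\|V-M\|^2,\quad L:=\|\hat V\|^2-\|V\|^2 .$$

Then $T+L=\|\hat V-M\|^2$. Integration by parts gives $\langle s,V\rangle=\langle\sigma,\hat V\rangle=n$, so that

$$\langle\sigma-s,M\rangle=C-\varphi(T+L)-\langle\nabla W_1(\hat V),\hat V-M\rangle. \tag{5}$$

By Lemma 2, the convexity of $W_1$ and (4),

$$C\ge\varphi(T+L)+\mathbb E[W_1(V)-W_1(M)]\ge\varphi(T+L). \tag{6}$$

Also $C\le T/t$, because the map $v\mapsto v/t+\nabla\log p(v)$ is monotone.

The next lemma is the heart of the paper.

**Lemma 3.** *Let $0<\varphi<1/t$, and let $J,C,T$ correspond to $W_1=0$. Let $\kappa\ge0$, and let $q(\xi)=q_2\xi^2+q_1\xi+q_0$ with $q_2>0$. If $q(\xi)\ge\kappa\Psi_\varphi(\xi)$ for all $\xi\le1/t$, then*

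$$\kappa\,r_t(\varphi)\le q_2J+q_1C+q_0T .$$

*Proof of Lemma 3.* Fix an integer $m\ge1$. Put $\delta=(1/t-\varphi)/m$ and $\varphi_j=\varphi+j\delta$.

*a) A chain of projections.* For $j=0,\dots,m-1$, apply Lemma 1 with

$$W(v)=\varphi_j|v|^2/2+\theta_j\psi_{j-1}(v),$$

where $\theta_0=0$ and the other $\theta_j>0$ will be chosen below. Index all resulting objects by $j$. Set $Q_m=p$, $\theta_m=0$ and $\psi_m=\log p+|v|^2/(2t)$. Then

$$\log\frac{Q_j}{Q_{j+1}}=\frac\delta2|v|^2+(1+\theta_{j+1})\psi_j-\theta_j\psi_{j-1}-\psi_{j+1}.$$

By (4), the operator $\mathbb E_{Q_j}-\mathbb E_p$ maps this function to at most $\delta L_j/2$. Its $Q_j$-mean is non-negative, so its $p$-mean is at least $-\delta L_j/2$. In other words, $2D(p\|Q_j)\le2D(p\|Q_{j+1})+\delta L_j$. Summing over $j$ and using (6),

$$r_t(\varphi)\le\delta\sum_{j=0}^{m-1}\big(C_j/\varphi_j-T_j\big). \tag{7}$$

*b) Nesting.* We claim that, for any $\epsilon>0$, a large enough $\theta_{j+1}$ gives $G_{j+1}\preceq G_j+\epsilon I$.

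Let $V'$ be a conditionally independent copy of $V$ given $U_{j+1}$. By Jensen's inequality and (6),

$$\mathbb E\Big[\tfrac12\psi_j(V)+\tfrac12\psi_j(V')-\psi_j\big(\tfrac{V+V'}2\big)\Big]\le\mathbb E[\psi_j(V)-\psi_j(M_{j+1})]\le\frac{\|s\|\,\|V\|}{\theta_{j+1}} .$$

Let $\theta_{j+1}\to\infty$. Under any weak limit of the law of $(V,V')$, the function $\psi_j$ is affine on the segment $[V,V']$. Hence $\nabla\psi_j(V)=\nabla\psi_j(V')$ almost surely in the limit.

The two marginals always equal $p$. Approximating in $L^2(p)$ by bounded continuous functions, we find for every square-integrable function $f$ of $\nabla\psi_j$ that

$$2\|f(V)-\mathbb E[f(V)|U_{j+1}]\|^2=\|f(V)-f(V')\|^2\to0.$$

Apply this to $\mathbb E[s|U_j]$ and to $M_j$. The claim follows from the triangle inequality.

Now let $\epsilon\to0$ along a subsequence. We obtain matrices $G=G_0\succeq G_1\succeq\dots\succeq G_m:=0$ that satisfy (7) and $C_j\le T_j/t$.

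*c) A concave majorant.* Consider the least concave majorant on $[0,T]$ of the points $(T_j,C_j)$, $j=0,\dots,m$. Let its linear pieces have lengths $\tau_i$ and slopes $\xi_i$. Then $\xi_i\le1/t$, $T=\sum_i\tau_i$ and $C=\sum_i\tau_i\xi_i$.

The endpoints of each piece correspond to two matrices whose difference is positive semidefinite. Hence $J\ge\sum_i\tau_i\xi_i^2$. Moreover,

$$C_j/\varphi_j-T_j\le\sum_i\tau_i\,[\xi_i/\varphi_j-1]^+\quad\text{for every }j.$$

Comparing the sum in (7) with the integral that defines $\Psi_\varphi$, we obtain

$$\kappa\,r_t(\varphi)\le\kappa\sum_i\tau_i\Psi_\varphi(\xi_i)+\frac{\kappa\delta T}{t\varphi}\le\sum_i\tau_iq(\xi_i)+\frac{\kappa\delta T}{t\varphi}\le q_2J+q_1C+q_0T+\frac{\kappa\delta T}{t\varphi}.$$

Letting $m\to\infty$ concludes the proof. ∎

**Proposition 4.** *Let $0<\varphi<1/t$, and let $U,L$ correspond to $W_1=0$. Let $\omega,\kappa,\eta,y\ge0$ and $w:=\varphi-y$. Suppose that $\beta\le2(\gamma-1)w$ and that*

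$$q(\xi):=(\xi-y)^2+\eta\xi+\omega(\xi-\varphi)^2+\beta(\xi-\varphi)\ \ge\ \kappa\Psi_\varphi(\xi)\qquad\text{for all }\xi\le1/t. \tag{8}$$

*Then*

$$\kappa\,r_t(\varphi)\le\|s-yV\|^2+n\eta+\omega\langle s,s-\varphi V+U\rangle-(\omega\varphi-\beta)\varphi L. \tag{9}$$

*Proof of Proposition 4.* Put $\bar A=\mathbb E[s|U]-\varphi M+U$ and $z=wM-U$. By Lemma 2 and (5),

$$e_1:=-\langle\bar A,M\rangle=C-\varphi(T+L)\ge0,\qquad e_2:=-\langle\bar A,U\rangle\ge0.$$

Split $s$ and $V$ into their conditional means given $U$ and the residuals, and use $n=C+\langle s,M\rangle$. The right-hand side of (9) becomes $q_2J+q_1C+q_0T+\mathsf R$, where $q_2,q_1,q_0$ are the coefficients of $q$ and

$$\begin{aligned}
\mathsf R&=\|\bar A+z\|^2+\omega\|\bar A\|^2+\omega e_2-\beta e_1+\eta\langle s,M\rangle\\
&\overset{\rm a)}=\|\gamma\bar A+z\|^2+\big(2(\gamma-1)w-\beta\big)e_1+(\gamma-1)^2e_2+\eta\langle s,M\rangle\ \overset{\rm b)}\ge\ 0 .
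\end{aligned}$$

Here a) follows from $\langle\bar A,z\rangle=e_2-we_1$, and b) from the assumption on $\beta$ and Lemma 2. Lemma 3 now gives (9). ∎

## IV. The Extremal Inequality

**Theorem 5.** *For all $n\ge1$, all $\omega,\lambda,\mu\ge0$, and all independent $X_1,X_2\in\mathbb R^n$ with finite second moments,*

$$2\Phi_\omega-\lambda\|X_1\|^2-\mu\|X_2\|^2\le n\sup_{k,\ell\ge0}\big[f_\omega(k,\ell)-\lambda k-\mu\ell\big].$$

*Proof of Theorem 5.* By truncation and the Wasserstein continuity of smoothed entropy [4], we may assume that $X_1$ is bounded. Let $V_t\sim p_t$ and $s_t=-\nabla\log p_t(V_t)$. By de Bruijn's identity,

$$\mathcal J:=2h(p_{N_2})-2h(p_{N_1})=\int_{N_1}^{N_2}\|s_t\|^2dt .$$

Put $c(k)=\log\frac{k+N_2}{k+N_1}+\lambda k$. This function is strictly convex. Let $K'\in[0,\infty]$ be its minimizer, where $K'=\infty$ and $c(\infty)=0$ if $\lambda=0$. The Cramér–Rao inequality gives

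$$\mathcal J+\lambda\|X_1\|^2\ge n\,c(K'), \tag{10}$$

which settles the case $\omega=0$.

For $\omega>0$ we may assume $\mu>0$, since otherwise the supremum is infinite. Put $\varphi=\mu/\omega$. By (3), and after maximizing over $\ell$, it suffices to prove

$$\omega\,r_{N_2}(\varphi)-\mathcal J-\lambda\|X_1\|^2\le n\max_{k\in[0,\infty]}H(k),\qquad H(k):=\omega\,d\big(\varphi(k+N_2)\big)-c(k). \tag{11}$$

If $\varphi\ge1/N_2$ or $K'=0$, then (11) follows from (10) and $r_{N_2}(\varphi)\le n\,d(\varphi N_2)$. From now on, $\varphi<1/N_2$ and $K'>0$.

*a) Reduction to three cases.* Call $k$ *active* if $k<1/\varphi-N_2$. The function $H$ is $C^1$, and it equals $-c$ at inactive points. At active points,

$$H''(k)=\frac{\gamma^2}{(k+N_2)^2}-\frac1{(k+N_1)^2}, \tag{12}$$

which changes sign at most once, from negative to positive. It follows that:

- $H$ has at most one active maximizer $K$, and $H''(K)<0$ whenever $H'(K)=0$;
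- the only possible inactive maximizer is $K'$.

We claim that it suffices to prove (11) when there is an active maximizer $K$ and one of the following holds:

- **(A)** $H'(K)=0$, and $K'$ is an inactive maximizer.
- **(B)** $H'(K)=0$, $\lambda=0$, and $H(K)>0$.
- **(C)** $K=0$, $H'(0)<0$, and $K'$ is an inactive maximizer.

Keep $\varphi$ fixed. Suppose first that $K'$ is the only maximizer and is inactive. By continuity in $\lambda$ we may assume $K'\ne1/\varphi-N_2$. Increase $\omega$ until an active maximizer appears. This only strengthens (11), and it leads to (A) or (C).

Suppose next that $K=0$ is a maximizer with $H'(0)<0$. Decrease $\omega$ as long as $0$ remains a maximizer. We arrive either at (C) or at $H'(0)=0$. The inequality for the original $\omega$ is recovered by adding a multiple of $r_{N_2}(\varphi)\le n\,d(\varphi N_2)$.

Suppose finally that $K$ is an active maximizer with $H'(K)=0$. The pairs $(\omega,\lambda)\in\mathbb R_+^2$ for which this same $K$ is a stationary maximizer form a line segment. Both sides of (11) are affine on it. At one endpoint $\omega=0$, and (10) applies. At the other endpoint either $\lambda=0$ or a second maximizer appears, since otherwise $H''(K)<0$ would allow the segment to be extended. This is (A) or (B), and the claim is proved.

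*b) Integration along a path.* For $t\in[N_1,N_2]$ put $y=1/(K'+t)$, so that $\lambda=\int y^2dt$. Integrals without limits are over $[N_1,N_2]$. Since $\|s_t-yV_t\|^2=\|s_t\|^2-2ny+y^2(\|X_1\|^2+nt)$,

$$\int\|s_t-yV_t\|^2dt=\mathcal J+\lambda\|X_1\|^2-n\,c(K'). \tag{13}$$

Consider a continuous, piecewise $C^1$ path $(\omega_t,\varphi_t)$ on $(N_1,N_2]$ that ends at $(\omega,\varphi)$. We require that $\omega_t>0$, that $\omega_t\to0$ as $t\downarrow N_1$, that $\inf\varphi_t>0$, and that $\varphi_t<1/t$. With primes denoting derivatives in $t$, put

$$\kappa=\omega_t',\qquad\beta=\omega_t(\varphi_t'+\varphi_t^2)/\varphi_t .$$

Call the path *admissible* if, for some $\eta=\eta(t)\ge0$, the hypotheses of Proposition 4 hold at all but finitely many $t$.

Let $Q$ attain $\rho(t):=r_t(\varphi_t)$. At a later time $t'$, use the normalization of $Q\,e^{-(\varphi_{t'}-\varphi_t)|v|^2/2}$ as a competitor. Differentiating at $t'=t$ shows that the upper right derivative of $\rho$ is at most

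$$-\langle s_t,s_t-\varphi_tV_t+U\rangle-\varphi_t'L .$$

By (9), the upper right derivative of $\omega_t\rho(t)$ is therefore at most $\|s_t-yV_t\|^2+n\eta$.

This bound may be integrated. Indeed, $r_t(\varphi)$ is non-increasing in $t$, and it is convex and locally bounded in $\varphi$. So $\rho$ is locally the sum of a non-increasing function and a linear one. Since $\rho$ is bounded and $\omega_t\to0$, (13) gives

$$\omega\,r_{N_2}(\varphi)-\mathcal J-\lambda\|X_1\|^2\le n\Big(-c(K')+\int\eta\,dt\Big). \tag{14}$$

It remains to find, in each case, an admissible path with $\int\eta\,dt=H(K)+c(K')$.

*c) Two identities.* Put $g=1/(K+t)$, $u=g-\varphi_t$, and

$$\alpha_1(t)=\int_{N_1}^t\frac{(g-y)^2}g,\qquad\alpha_2(t)=\int_{N_1}^t(g^2-y^2).$$

At $t=N_2$ we have

$$H(K)+c(K')=\omega\,d(\varphi/g)-\alpha_1,\qquad H'(K)=\alpha_2-\omega u. \tag{15}$$

Write $\Psi=\Psi_{\varphi_t}$. Along any path with $\varphi_t<g$,

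$$\big(\omega_td(\varphi_t/g)\big)'=\frac{\kappa\Psi(g)-\omega_tu^2-\beta u}g,\qquad(\omega_tu)'=\kappa u-\omega_t(g^2-\varphi_t^2)-\beta\varphi_t .$$

We always take $\eta=(\omega_td(\varphi_t/g)-\alpha_1)'$. By (15), this gives the required value of $\int\eta\,dt$ as long as $\omega_td(\varphi_t/g)\to0$ at $N_1$, which holds for every path. With $q$ as in (8), the two derivatives above yield

$$q(g)=\kappa\Psi(g),\qquad\text{and}\qquad q'(g)=\kappa\Psi'(g)\ \text{ wherever }\ \omega_tu\equiv\alpha_2. \tag{16}$$

Suppose now that $\eta=0$, $\kappa\ge0$, $w\ge0$ and $\beta\le2(\gamma-1)w$. We show how (8) follows from the behavior at $\xi=g$.

For $\xi\le\varphi_t$ we have $q(\xi)\ge(\gamma(\xi-\varphi_t)+w)^2\ge0$. For $\xi\ge\varphi_t$, the function $f=q-\kappa\Psi$ has a convex derivative and vanishes at $g$. Hence $f(\xi)/(g-\xi)$ is concave. It is non-negative at $\varphi_t$ and equals $-f'(g)$ at $g$. Therefore

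$$f'(g)\le0\ \Rightarrow\ q\ge\kappa\Psi\text{ on }(-\infty,g],\qquad f'(g)=0\ \Rightarrow\ q\ge\kappa\Psi\text{ on }\mathbb R. \tag{17}$$

We need one more fact, which is proved in Appendix B. Let $\Lambda=u/\log(g/\varphi_t)$ be the logarithmic mean of $g$ and $\varphi_t$, and put $\Delta=g+\varphi_t-2\Lambda>0$.

**Lemma 6.** *The equations $\omega_td(\varphi_t/g)=\alpha_1$ and $\omega_tu=\alpha_2$ have a unique solution $(\omega_t^\circ,\varphi_t^\circ)$ with $0<\varphi_t^\circ<g$ for $t>N_1$. It extends smoothly to $N_1$, where $\omega^\circ=0$ and $\varphi^\circ>0$. Along it,*

$$w\ge\gamma\Delta,\qquad\gamma u>w,\qquad\kappa>0,\qquad\beta\le2(\gamma-1)w.$$

*The inequality $w\ge\gamma\Delta$ also holds for every $\varphi_t\in[\varphi_t^\circ,g)$ with $\omega_t=\alpha_1/d(\varphi_t/g)$.*

Note that $d(\varphi_t/g)/u=1/\Lambda-1/g$ is decreasing in $\varphi_t$.

*d) Case (A).* By (15), the path $(\omega^\circ,\varphi^\circ)$ ends at $(\omega,\varphi)$, and it has $\eta=0$. It is admissible by Lemma 6, (16) and (17).

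*e) Case (B).* Here $y=0$. By (15), $\varphi<\varphi^\circ_{N_2}$ and $\omega<\omega^\circ_{N_2}$. Follow $(\omega^\circ,\varphi^\circ)$ up to the time $t^*$ at which $\omega^\circ_{t^*}=\omega$. After $t^*$, take

$$\omega_t=\omega,\qquad\varphi_t=g-\alpha_2/\omega\in[\varphi,\varphi_t^\circ].$$

On this part $\kappa=0$, so (16) gives $q(\xi)=\gamma^2(\xi-g)^2\ge0$. Evaluating $q$ at $0$ and at $\varphi_t$,

$$\beta\varphi_t=\omega\varphi_t^2-\gamma^2g^2<0,\qquad\eta\varphi_t=\gamma^2u^2-\varphi_t^2=u^2+\alpha_2u-\varphi_t^2 .$$

The last expression decreases in $\varphi_t$, and it is positive at $\varphi_t^\circ$ by Lemma 6. Hence $\eta>0$, and the path is admissible.

*f) Case (C).* Here $g=1/t$, and (15) gives $\varphi>\varphi^\circ_{N_2}$. Put $\omega_t=\alpha_1/d(\varphi_t/g)$, so that $\eta=0$. Starting from $\varphi$ at time $N_2$, solve

$$\varphi_t'=-\varphi_t^2+\frac{2w\varphi_t}{\gamma+1}$$

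backwards in time. If the solution meets $\varphi^\circ$, follow $(\omega^\circ,\varphi^\circ)$ from there down to $N_1$.

While $\varphi_t>\varphi_t^\circ$ we have $w>0$. So $1/\varphi_t-t$ does not decrease backwards in time, and $\varphi_t$ stays away from $g$. Thus the path exists and $\omega_t\to0$.

On this part $\beta=2(\gamma-1)w$, so $q(\xi)=(\gamma(\xi-\varphi_t)+w)^2$. By (16), $\kappa=(\gamma u+w)^2/\Psi(g)>0$. Since $\Psi(g)=(g-\Lambda)\Psi'(g)$, the condition $f'(g)\le0$ reads $2\gamma(g-\Lambda)\le\gamma u+w$. This is $w\ge\gamma\Delta$, which holds by Lemma 6. By (17) the path is admissible.

This concludes the proof. ∎

## V. Capacity Results

### A. The Optimal Power Control

Let $\omega>0$. As a function of $(P_1,P_2)$, the value $F_\omega$ is finite, concave and non-decreasing. Let $(\lambda,\mu)$ be a supergradient. Then $\mu>0$, because $f_\omega$ is unbounded in $\ell$. Theorem 5 gives

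$$2\Phi_\omega\le nF_\omega\qquad\text{whenever }\|X_i\|^2\le nP_i,\ i=1,2. \tag{18}$$

By (10), the bound (18) also holds for $\omega=0$, with $F_0=f_0(P_1,P_2)$.

The supremum that defines $F_\omega$ is attained, because $f_\omega$ grows only logarithmically. An optimal law is supported on the maximizers of $f_\omega(k,\ell)-\lambda k-\mu\ell$. Put $S=\omega/\mu$. By step a) of the preceding proof and complementary slackness, there are only two possibilities.

- *One slot.* The law is concentrated at a point $(K,P_2)$ with $K\le P_1$.
- *Two slots.* The law has mass $\vartheta$ at $(K,S-K-N_2)$ and mass $1-\vartheta$ at $(K',0)$, with $S\le K'+N_2<\infty$. Both power constraints hold with equality.

With two slots, $H$ has two maximizers and cannot be strictly concave. So (12) is positive at $k=S-N_2$, that is,

$$\nu:=\frac{N_2-N_1}S<1-\frac1\gamma. \tag{19}$$

### B. Exact Capacity with a Confidential Message

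**Theorem 7.** *For all $0<N_1<N_2$ and all $P_1,P_2>0$, the region $\mathcal C_{\rm sec}$ is the closure of the set of non-negative pairs satisfying*

$$R_1\le\mathbb E\Big[\tfrac12\log\Big(1+\frac k{N_1}\Big)-\tfrac12\log\Big(1+\frac k{N_2}\Big)\Big],\qquad R_2\le\mathbb E\Big[\tfrac12\log\Big(1+\frac\ell{k+N_2}\Big)\Big],$$

*for some random $k,\ell\ge0$ with $\mathbb Ek\le P_1$ and $\mathbb E\ell\le P_2$. Two time slots suffice, with user 2 silent in one of them.*

*Proof of Theorem 7.* For achievability, in each slot user 1 employs a Gaussian wiretap code [16] that is secure against the output $X_1+Z_2$. Since $X_2$ is independent of $X_1$, the code is also secure against $Y_2$. Receiver 2 treats the interference as noise.

For the converse, all signals below have length $n$. Since $X_2$ is a function of $M_2$, secrecy and Fano's inequality give

$$I(M_1;X_1+Z_2)=I(M_1;Y_2|M_2)\le I(M_1;Y_2)+H(M_2|Y_2)=o(n).$$

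Therefore

$$\begin{aligned}
nR_1&\overset{\rm a)}\le I(M_1;Y_1)-I(M_1;X_1+Z_2)+o(n)\\
&\overset{\rm b)}\le I(X_1;Y_1)-I(X_1;X_1+Z_2)+o(n),
\end{aligned}$$

where a) follows from Fano's inequality and the previous display, and b) holds because $X_1+Z_2$ is a degraded version of $Y_1$. Also $nR_2\le h(Y_2)-h(X_1+Z_2)+o(n)$. By (18),

$$2(R_1+\omega R_2)\le\log(N_2/N_1)+F_\omega\qquad\text{for all }\omega\ge0.$$

Together with the single-user bound on $R_2$, these are exactly the supporting half-planes of the stated convex region. The claim about two slots follows from Section V-A. ∎

*Remark 1.* If $N_1\ge N_2$, the same converse gives $R_1=0$. So $\mathcal C_{\rm sec}$ is now known for every value of the cross gain.

### C. Capacity to within 0.01 Bit without Secrecy

Let user 1 superpose a common Gaussian layer of power $j$ on a private layer of power $k$, and let user 2 have power $\ell$. If both receivers decode the common layer first, the rates are

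$$R_1=\tfrac12\log\Big(1+\frac k{N_1}\Big)+\tfrac12\log\Big(1+\frac j{k+\ell+N_2}\Big),\qquad R_2=\tfrac12\log\Big(1+\frac\ell{k+N_2}\Big).$$

They satisfy

$$2\big(R_1+(1+\omega)R_2\big)=\log\frac{j+k+\ell+N_2}{N_1}+f_\omega(k,\ell). \tag{20}$$

Let $\mathcal R_{\rm in}\subseteq\mathcal C$ be the closed convex region obtained from this scheme by time sharing and power control, as in [6].

**Theorem 8.** *Every $(R_1,R_2)\in\mathcal C$ satisfies*

$$2\big(R_1+(1+\omega)R_2\big)\le\log\frac{P_1+P_2+N_2}{N_1}+F_\omega\qquad\text{for all }\omega\ge0. \tag{21}$$

*Moreover, $([R_1-\delta]^+,[R_2-\delta]^+)\in\mathcal R_{\rm in}$ for $\delta=1/198$ nats, which is less than $0.0073$ bits.*

*Proof of Theorem 8.* By Fano's inequality,

$$n\big(R_1+(1+\omega)R_2\big)\le\Phi_\omega+h(Y_2)-h(Z_1)+o(n).$$

The Gaussian bound on $h(Y_2)$ and (18) give (21).

The choice $(j,k,\ell)=(0,P_1,P_2)$ attains both (21) at $\omega=0$ and the single-user bound on $R_1$. So $\mathcal C$ and $\mathcal R_{\rm in}$ have the same support function in all directions that weight $R_1$ at least as much as $R_2$. Both single-user points also belong to $\mathcal R_{\rm in}$.

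It remains to bound, for $\omega>0$, the difference $\Gamma$ between the right-hand side of (21) and the best average of (20). If one slot attains $F_\omega$, then $j=P_1-K$ gives $\Gamma=0$. Otherwise put $\bar\vartheta=1-\vartheta$ and $z=(K'+N_2)/S\ge1$, so that $P_1+P_2+N_2=S(\vartheta+\bar\vartheta z)$.

*a) The case $z\le1+\nu$.* Use the two slots with no common layer. By Hoeffding's lemma,

$$\Gamma\le\log(\vartheta+\bar\vartheta z)-\bar\vartheta\log z\le\frac{\log^2(1+\nu)}8\le\frac{\nu^2}{8(1+\nu)}\le\frac\nu{16}.$$

*b) The case $z>1+\nu$.* Put $\Theta=S(\vartheta+\bar\vartheta(z-\nu))\ge S$. Add a common layer of power $\Theta-S$ in the first slot. In the second slot, give user 1 the private power $\Theta-N_1$. The average power of user 1 is still $P_1$, and

$$\Gamma\le\log\frac{\vartheta+\bar\vartheta z}{\vartheta+\bar\vartheta(z-\nu)}+\bar\vartheta\log\frac{z-\nu}z=\int_{z-\nu}^z\frac{\vartheta\bar\vartheta(x-1)}{x(\vartheta+\bar\vartheta x)}\,dx\le\int_{z-\nu}^z\frac{\sqrt x-1}{x(\sqrt x+1)}\,dx\le\frac\nu{11}.$$

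Here we used $1/\bar\vartheta+x/\vartheta\ge(1+\sqrt x)^2$, and the fact that $v^3+v^2-11v+11>0$ for $v\ge1$.

In both cases $\Gamma\le\nu/11$. Lowering both rates by $\delta$ lowers the left-hand side of (21) by $2(1+\gamma^2)\delta$. By (19),

$$\frac\Gamma{2(1+\gamma^2)}\le\frac{\gamma-1}{22\,\gamma(1+\gamma^2)}\le\frac1{198},$$

since $\gamma^3-8\gamma+9>0$ for $\gamma\ge1$. This concludes the proof. ∎

*Remark 2.* The bound (21) is tight at every weight for which one slot attains $F_\omega$. By the equivalence in [1], Theorem 8 also applies to the degraded Gaussian interference channel.

## VI. Conclusion

We showed that Gaussian inputs with power control maximize the entropy functional of the Gaussian Z-IC in every dimension. This gives the exact secrecy capacity region when the interfered user has a deterministic encoder. It also gives the ordinary capacity region to within $0.0073$ bits per user.

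Two questions remain open. The first is to close the gap in Theorem 8. The gap arises from bounding $h(Y_2)$ through the average received power, whereas the two optimal slots have different received powers. The second is the secrecy capacity region when encoder 2 may be stochastic and can jam its own receiver.

## Appendix A: Proof of Lemma 2

Let $b:\mathbb R^n\to\mathbb R$ be smooth and uniformly convex, with bounded derivatives of all orders greater than one. We first show that

$$\langle\sigma,\nabla b(U)\rangle\ge\langle s,\nabla b(U)\rangle\ge0. \tag{22}$$

The choice $b(u)=|u|^2/2$ gives the first claim of the lemma. We then show that $M$ is an $L^2$ limit of vectors $\nabla b(U)$, which gives the second claim.

*a) Proof of (22).* Let $\psi^\epsilon$ be the mollification of $\psi$ at scale $\epsilon$. Integration by parts gives

$$\langle s,\nabla b(\nabla\psi^\epsilon(V))\rangle=\mathbb E_p\operatorname{tr}\big(\nabla^2b(\nabla\psi^\epsilon)\,\nabla^2\psi^\epsilon\big)\ge0.$$

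Letting $\epsilon\to0$ proves the second inequality in (22).

For the first inequality, consider the equation

$$\partial_\tau\zeta=\operatorname{div}\big(\nabla b(\nabla\zeta)\big)=\operatorname{tr}\big(\nabla^2b(\nabla\zeta)\,\nabla^2\zeta\big),\qquad\zeta_0=\psi^\epsilon .$$

It is uniformly parabolic. By the standard theory [21, Ch. V], applied to $\zeta-\psi^\epsilon$, it has a smooth solution whose spatial derivatives of positive order are bounded on finite time intervals. By the maximum principle, $\zeta_\tau$ keeps the Lipschitz constant of $\psi$, and $|\zeta_\tau-\psi|\le\text{const}\cdot(\sqrt\tau+\epsilon)$ with a constant independent of $\epsilon$.

The function $\zeta_\tau$ is convex; this is a special case of [20], and it can be seen directly as follows. Differentiating twice, the Hessian $\mathsf H=\nabla^2\zeta$ satisfies

$$\partial_\tau\mathsf H=\mathcal L\mathsf H+\mathsf A\mathsf H+\mathsf H\mathsf A^{\mathsf T}.$$

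Here $\mathcal L$ is a scalar elliptic operator with bounded coefficients and no zeroth-order term, and $\mathsf A$ is a bounded matrix field. By the Feynman–Kac formula, $\mathsf H$ is an average of matrices congruent to values of $\nabla^2\psi^\epsilon$. Hence $\mathsf H\succeq0$.

By (4) and integration by parts,

$$0\le(\mathbb E_Q-\mathbb E_p)\zeta_\tau=O(\epsilon)+\int_0^\tau\Big[\langle\sigma,\nabla b(\nabla\zeta_{\tau'}(\hat V))\rangle-\langle s,\nabla b(\nabla\zeta_{\tau'}(V))\rangle\Big]d\tau'.$$

Take $\epsilon=\tau^2$, divide by $\tau$, and let $\tau\to0$. Gradients of convergent convex functions converge almost everywhere. Dominated convergence therefore gives (22).

*b) Approximation of $M$.* Write $M=M(U)$, and let $\psi^*$ be the Legendre transform of $\psi$. Given $U=u$, the vector $V$ lies in the closed convex set $\partial\psi^*(u)$. So does its mean $M(u)$.

Fix $R,\epsilon>0$. By Lusin's theorem there is a compact set $\mathcal K$ on which $M(\cdot)$ is continuous, $|M(u)|\le R$ and $M(u)\in\partial\psi^*(u)$, and for which $\mathbb P[|M|\le R,\ U\notin\mathcal K]\le\epsilon$. Define the convex function

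$$b_0(u'):=\max_{u\in\mathcal K}\Big[M(u)\cdot u'-\psi(M(u))+\epsilon\big(u\cdot u'-|u|^2/2\big)\Big].$$

Let $u'\in\mathcal K$. The sum of the first two terms is at most $\psi^*(u')$, with equality at $u=u'$. The last term is maximized only at $u=u'$. Thus the maximizer is unique, and $b_0$ is differentiable at $u'$ with gradient $M(u')+\epsilon u'$.

Since $U$ is bounded, $b_0$ is Lipschitz with constant $R+O(\epsilon)$. Mollify $b_0$ and add a vanishing multiple of $|u|^2$. The resulting functions $b$ satisfy the assumptions of (22), and their gradients converge to $\nabla b_0$ at every point of $\mathcal K$. Letting next $\epsilon\to0$, we can make $\|\nabla b(U)-M\|^2$ as close as we wish to a value not exceeding $4\,\mathbb E[|M|^2;|M|>R]$. This bound vanishes as $R\to\infty$. ∎

## Appendix B: Proof of Lemma 6

We omit the subscript $t$. Put

$$a=\log(g/\varphi),\qquad A=g-\Lambda,\qquad B=\Lambda-\varphi,\qquad\chi=2B/a.$$

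Then $u=A+B$, $\Delta=A-B$, $\Psi(g)=aA$ and $\chi\ge\varphi$. Direct differentiation gives

$$\partial_\varphi\Delta=1-\chi/\varphi\le0,\qquad g^2\partial_g\Delta+\varphi^2\partial_\varphi\Delta=A^2+B^2.$$

The ratio $\Delta/\varphi=\sum_{i\ge2}(i-1)a^i/(i+1)!$ increases in $a$ and equals $2$ at $a=2$. Hence

$$\Delta\le\varphi\ \Longrightarrow\ a<2. \tag{23}$$

*a) Existence.* Dividing the two equations gives $1/\Lambda=1/g+\alpha_1/\alpha_2$. The ratio $\alpha_1/\alpha_2$ is positive and smooth on $[N_1,N_2]$. The mean $\Lambda$ increases from $0$ to $g$ as $\varphi$ does, with positive derivative. This determines a smooth $\varphi^\circ$, and then $\omega^\circ=\alpha_2/u$. At $t=N_1$ we obtain $\gamma=1$ and $2\Lambda=g+y$, that is, $w=\Delta$.

Put $\Xi=w-\gamma\Delta$. Solving the two equations (16), with $\eta=0$, for $\kappa$ and $\beta$ gives

$$\kappa=\frac{\gamma^2u^2-w^2}{aB},\qquad\beta=2(\gamma-1)w-\frac{(\gamma u+w)\,\Xi}B. \tag{24}$$

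So it suffices to prove that $\Xi\ge0$ and $\gamma u>w$.

*b) Proof that $\Xi\ge0$.* We have $g'=-g^2$, $y'=-y^2$, $\varphi'=-\varphi^2+\beta\varphi/\omega$ and $\gamma'=\kappa/(2\gamma)$. Hence

$$\Xi'=y^2-\varphi^2+\gamma(A^2+B^2)+\frac\beta\omega\big(\varphi+\gamma(\chi-\varphi)\big)-\frac{\kappa\Delta}{2\gamma}.$$

Recall that $\Xi(N_1)=0$. Suppose that $\Xi(t^*)=0$ and that $\Xi<0$ just after $t^*$. There, (24) gives $\beta/\omega\ge2w/(\gamma+1)$. Substituting this bound, we obtain a lower bound on $\Xi'$ that is continuous at $t^*$.

At $t^*$ we have $w=\gamma\Delta$ and $\kappa/(2\gamma)=2\gamma A/a$. The lower bound, divided by $\gamma$, is then

$$\begin{aligned}
&A^2+B^2+\gamma\Delta^2-2\varphi\Delta+\frac{2\Delta}{\gamma+1}\big(\varphi+\gamma(\chi-\varphi)\big)-\frac{2A\Delta}a\\
&\qquad\overset{\rm a)}\ge A^2+B^2+\Delta^2-3\varphi\Delta-\frac{2\Delta^2}a\\
&\qquad\overset{\rm b)}>\frac{u^2}2-\frac{ua}2\Big(\varphi+\frac u9\Big)\ \overset{\rm c)}\ge\ 0 .
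\end{aligned}$$

The steps are justified as follows:

- a) uses $\gamma\ge1$ and $\chi\ge\varphi$;
- b) uses $A^2+B^2\ge u^2/2$ and $\Delta/u=\coth(a/2)-2/a\le a/6$;
- c) uses $u/a\ge\sqrt{g\varphi}\ge\varphi+u/9$. The last inequality holds for $u\le63\varphi$, which follows from $\Delta\le w\le\varphi$ and (23).

Thus $\Xi'>0$ just after $t^*$, which is a contradiction.

*c) Proof that $\gamma u>w$.* At $N_1$ we have $w=\Delta<u$. At a first time with $\gamma u=w$, (24) gives $\kappa=0$. The second equation in (16) then gives $\beta=-2(\gamma+1)w$. It follows that

$$(\gamma u-w)'=(\gamma+1)\,w\Big(\frac{2\varphi}{\gamma-1}-\frac w\gamma\Big)>0,$$

since $0<w\le\varphi$. This is again a contradiction.

*d) Larger values of $\varphi$.* Fix $t$, and let $\varphi$ increase from $\varphi^\circ$, with $\omega=\alpha_1/d(\varphi/g)$. Then $w$ increases, and $a<2$ throughout by (23). Since

$$\gamma^2\Delta^2=\Delta^2+\alpha_1\Delta^2/d(\varphi/g)$$

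and $\partial_\varphi\Delta\le0$, it suffices to show that $\Delta^2/d(\varphi/g)$ does not increase. Taking the logarithmic derivative, this is equivalent to $2A(2B-a\varphi)\ge u\Delta$. We have $2A\ge u$, and

$$\frac{2B-a\varphi-\Delta}\varphi=\sum_{i\ge2}\frac{(3-i)\,a^i}{(i+1)!}.$$

This series, divided by $a^2$, decreases in $a$. At $a=2$ the series equals $e^2-7>0$. So it is positive for $0<a\le2$, and the lemma follows. ∎
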